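# Limiting Velocity of the Self-Trapped Edge in a Spin-Orbit–Coupled Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An expanding spin-orbit–coupled condensate can trap itself behind a sharp, leaky edge, whose velocity has so far been studied by experiment, simulation, and linear theory. Here we derive an exact sum rule for this velocity from the one-dimensional two-component Gross-Pitaevskii equation, with no single-band approximation and no assumption about the structure of the edge. For a sufficiently dense uniform condensate released into vacuum, the edge can fall below $v_0=\delta/2\hbar k_R$ by at most twice its leak rate divided by an explicit plateau density. Here $\delta$ is the Raman detuning and $k_R$ the recoil wave number. An edge that is not faster than $v_0$ must leak, and a faster one must produce excitations. We also prove that single-band hydrodynamics is exact for large clouds while the flow is smooth and slower than $v_0$.

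---

A gas released into vacuum normally thins out gradually. Khamehchi *et al.* [1] found that a Bose-Einstein condensate with Raman spin-orbit coupling (SOC) [2] instead piles up behind a sharp edge, and they traced this self-trapping to a negative effective mass. In their simulations of the Gross-Pitaevskii equation (GPE), the edge radiates solitons and phonons and loses a few fast atoms. It settles near the group velocity at which the inverse mass is most negative. They left the origin of this velocity unresolved.

Later work treated expansion in a single-minimum band [3] and interpreted the fringes as linear self-interference between the two inflection velocities [4]. Shock waves have been simulated [5], and modulation equations are available for general dispersions [6]. To our knowledge, none of this work constrains the velocity of the nonlinear, radiating edge. In this Letter we obtain such constraints from the full two-component dynamics. The proofs follow the references.

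We use the model of Ref. [1] in one dimension, with equal scattering lengths. We set $\hbar=m=k_R=1$, so that the unit of energy is $2E_R=\hbar^2k_R^2/m$, and absorb the coupling $g>0$ into the density $n=\Psi^\dagger\Psi$. After removing the laser phases and placing the negative-mass side on the right,

$$
i\partial_t\Psi=\Big[\tfrac12p^2-(p-d)\sigma_z-w\sigma_x+n\Big]\Psi, \tag{1}
$$

where $p=-i\partial_x$, $d=\delta/4E_R>0$, and $w=\Omega/4E_R\in(0,1)$ measures the Raman coupling.

A boost is equivalent to a change of detuning [7]. The substitution $\Psi=e^{i(dx-d^2t/2)}\psi(x-dt,t)$ gives

$$
i\partial_t\psi=(H+n)\psi,\qquad H=\tfrac12p^2-p\sigma_z-w\sigma_x, \tag{2}
$$

in the frame moving at $v_0=d$, which is $\delta/2\hbar k_R$ in physical units. Unless stated otherwise, $x$ refers to this frame, and $v$ denotes a laboratory velocity.

With $r=\sqrt{q^2+w^2}$, $z=q/r$, and $y=w/r$, the lower band has energy, group velocity, and inverse mass

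$$
\varepsilon=\tfrac12q^2-r,\qquad u=q-z,\qquad a=1-y^2/r. \tag{3}
$$

Its minima lie at $q=\pm q_0=\pm\sqrt{1-w^2}$, where $r=1$. The mass is negative in a window of laboratory velocities $v_0\pm(1-w^{2/3})^{3/2}$. The inverse mass is most negative at $q=0$, so the velocity singled out numerically in Ref. [1] is exactly $v_0$. This is also the slope of the common tangent to the laboratory dispersion, and that is the property our proofs use.

Without quantum pressure, the single-band hydrodynamic equations [1,3] for a density $\rho$ and quasimomentum $q$ are

$$
\rho_t+(\rho u)_x=0,\qquad q_t+uq_x+\rho_x=0. \tag{4}
$$

Our first result is that *Eq. (4) is the exact large-cloud limit of Eq. (2), as long as its solution stays smooth and slower than $v_0$.* This applies, for example, to a Thomas-Fermi cloud released from a harmonic trap. No macroscopic pileup or population of the second well can develop during that time.

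To follow the edge at late times, when Eq. (4) has failed, we consider a long box opened at one end. Let $\psi_L$ be the lower-band plane wave of density $n_L$ at rest in the laboratory, so that $u(q_L)=-d$ and $q_L<-q_0$. The initial state is $\psi_L$ times a smooth step from 1 to 0, plus *any* perturbation in the Sobolev space $H^1$. The preparation of the edge is therefore arbitrary.

We compare the true evolution with a simple reference flow. It begins with a rarefaction fan, as in the classical dam break [8], that accelerates the gas to $v_0$:

$$
\sqrt\rho=\sqrt{n_L}-\frac12\int_{q_L}^{q}\!\sqrt a\,dq,\qquad
\frac xt=\lambda(q)=u-c,\qquad c=\sqrt{a\rho}, \tag{5}
$$

for $q_L\le q\le-q_0$. Ahead of the fan is a plateau moving at $v_0$. It has density $n_*=\rho(-q_0)$, pressure $P_*=n_*^2/2$, and sound speed $c_*=q_0\sqrt{n_*}$. We assume that the fan reaches $v_0$ with

$$
n_*\ge\tfrac18,\qquad\text{that is,}\quad gn_*\ge E_R/4\ \text{ in physical units}. \tag{6}
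$$

By an edge we mean any trajectory whose laboratory position is $vt+o(t)$. Let $N(t)$ be the number of atoms beyond it, and define the leak rate

$$
J=\liminf_{T\to\infty}\frac1{\ln T}\int_1^T\frac{N(t)}{t}\,\frac{dt}{t}. \tag{7}
$$

This equals $\lim N(t)/t$ whenever that limit exists. Our main result is that, for every such initial state and every $v>v_0-c_*$,

$$
\boxed{\;v=v_0-\frac{2J}{n_*}+\frac{\Gamma}{P_*},\qquad \Gamma\ge0.\;} \tag{8}
$$

Here $\Gamma$ is the growth rate, in the sense of Eq. (7), of the excitation energy defined in Eq. (S11). That energy is a sum of nonnegative terms. They measure departures from the reference flow behind the edge, and the energy of the atoms ahead of it.

Three consequences follow for an edge with $v\le v_0$.

**(i)** *Its lag is limited by its leak:*

$$
\min(v_0-v,\;c_*)\le 2J/n_*. \tag{9}
$$

**(ii)** *Its lag is limited by its sharpness.* Suppose that at late times the density everywhere ahead of the edge, averaged over some fixed resolution length, is at most $\eta n_*$ with $\eta<1$. Then

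$$
\min(v_0-v,\;c_*)\le\sqrt{\frac{32\,n_*}{27}}\;\frac{\eta}{(1-\eta)^2}. \tag{10}
$$

**(iii)** *It must leak.* There is a constant $J_0>0$, depending only on $n_*$ and $w$, such that $J\ge J_0$.

These statements go beyond what the dispersion alone implies. An atom pushed through the negative-mass region slows to well below $v_0$, and at the smallest detuning of Ref. [1] it comes to a stop. Equation (10) shows that a sharp edge cannot do the same. As $\eta\to0$, the entire lower half of the negative-mass window is excluded.

The sum rule has a simple interpretation. Pressure delivers momentum to the edge at the rate $P_*$ and does work at the rate $P_*v$. Atoms can absorb momentum without speeding up by moving to the other well, but this costs an energy $v_0$ per unit momentum. An edge slower than $v_0$ runs an energy deficit, which only the interaction energy released by escaping atoms can cover.

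The proof uses the relative-energy method of Dafermos and DiPerna [9], which is also standard for semiclassical limits and capillary fluids [10]. That method normally relies on a convex kinetic energy. Here the band is not convex, the relative stress can be negative, and the current contains an interband term that the energy does not control. We show that the relative energy nevertheless stays nonnegative up to $v_0$. We then remove the interband term with the spin-precession equation, and find that the rest of the spin-orbit current compensates for the negative stress.

The argument also separates SOC from optical lattices, where similar self-trapping occurs [11]. A lattice absorbs momentum, and it supports stationary flat-topped states with no leak [12]. Equation (2) conserves momentum, and this is what forces the leak in (iii).

Can the edge outrun $v_0$? By Eq. (8), it must then produce excitations at a rate $\Gamma\ge P_*(v-v_0)$. More can be said if the edge is a steady traveling wave with $v\ge v_0$. Suppose it has any bounded pattern of mean density $n_1$ behind it, and emits a plane wave of density $n_2$ in the far well. The speed $u_2$ of the escaping atoms relative to the edge then obeys

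$$
u_2^2\ge2q_0^2\,(n_1-n_2). \tag{11}
$$

The escaping atoms are therefore fast, as in the simulations of Ref. [1]. Conversely, a steady edge with such an outflow must be slower than $v_0$ if the outflow is subsonic and $n_1/n_2>1+1/(2q_0^2)$.

In conclusion, $\delta/2\hbar k_R$ is a rigorous lower limit on the velocity of a tight self-trapped edge, independent of the Raman strength and of how the edge is prepared. We have not proved that a sharp edge forms, nor computed $J$ and $\Gamma$. For an unsteady edge we therefore have no upper bound on $v$. Equation (8) also awaits extension to finite clouds, harmonic transverse confinement, and densities below Eq. (6). The bounds (9) and (10) involve only density profiles and can be tested with *in situ* images of a box release.

## References

1. M. A. Khamehchi, K. Hossain, M. E. Mossman, Y. Zhang, Th. Busch, M. M. Forbes, and P. Engels, Phys. Rev. Lett. **118**, 155301 (2017).
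2. Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).
3. C. Qu, L. P. Pitaevskii, and S. Stringari, New J. Phys. **19**, 085006 (2017).
4. D. Colas, F. P. Laussy, and M. J. Davis, Phys. Rev. Lett. **121**, 055302 (2018).
5. M. E. Mossman, E. S. Delikatny, M. M. Forbes, and P. Engels, arXiv:2004.00832.
6. P. Sprenger, M. A. Hoefer, and B. Ilan, arXiv:2309.13209.
7. Q. Zhu, C. Zhang, and B. Wu, EPL **100**, 50003 (2012); W. Zheng, Z.-Q. Yu, X. Cui, and H. Zhai, J. Phys. B **46**, 134007 (2013). For the linear stability of uniform flows, see T. Ozawa, L. P. Pitaevskii, and S. Stringari, arXiv:1305.0645.
8. A. Ritter, Z. Ver. Dtsch. Ing. **36**, 947 (1892).
9. C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979); R. J. DiPerna, Indiana Univ. Math. J. **28**, 137 (1979).
10. Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000); F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006); J. Giesselmann, C. Lattanzio, and A. E. Tzavaras, arXiv:1510.00801. For energies that are nonconvex in the density, see J. Giesselmann and A. E. Tzavaras, arXiv:1611.01663.
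11. Th. Anker *et al.*, Phys. Rev. Lett. **94**, 020403 (2005).
12. T. J. Alexander, E. A. Ostrovskaya, and Yu. S. Kivshar, Phys. Rev. Lett. **96**, 040401 (2006).

## Relative Energy

For Hermitian matrices $F_k$, define the local density

$$
\langle F_0+F_1p+F_2p^2\rangle=\psi^\dagger F_0\psi+\mathrm{Re}\,\psi^\dagger F_1p\psi+(p\psi)^\dagger F_2\,p\psi .
$$

Coefficients inside the brackets are never differentiated. Equation (2) conserves energy, with density $e=\langle H\rangle+n^2/2$. Direct differentiation also gives

$$
\begin{aligned}
n_t+j_x&=0, & j&=\langle p-\sigma_z\rangle,\\
\langle p\rangle_t+(\Pi-n_{xx}/4)_x&=0, & \Pi&=\langle p^2-p\sigma_z\rangle+n^2/2,\\
\langle\sigma_y\rangle_t+\langle p\sigma_y\rangle_x&=-2\Theta, & \Theta&=\langle p\sigma_x-w\sigma_z\rangle .
\end{aligned}\tag{S1}
$$

We calculate with smooth solutions. The integrated identities extend to $H^1$ data by continuous dependence.

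*Local algebra.* Fix $q$, and put $\kappa=p-q$, $\tau_3=z\sigma_z+y\sigma_x$, and $\tau_1=y\sigma_z-z\sigma_x$. Then

$$
\sigma_z-z=y\tau_1-z(1-\tau_3),\qquad \sigma_x-y=-z\tau_1-y(1-\tau_3),
$$

and $p\sigma_x-w\sigma_z=\kappa\sigma_x-r\tau_1$. It follows that

$$
\begin{aligned}
H-\varepsilon-u\kappa&=\tfrac12\kappa^2-\kappa(\sigma_z-z)+r(1-\tau_3),\\
p-\sigma_z-u&=\kappa-(\sigma_z-z),\\
p-\sigma_z-u-a\kappa&=z(1-\tau_3)-\tfrac yr\kappa(\sigma_x-y)+\tfrac yr(p\sigma_x-w\sigma_z).
\end{aligned}
$$

Let $\chi$ be the real lower-band spinor, $\tau_3\chi=\chi$, and let $\chi_\perp=\tau_1\chi$. In this basis, write $\psi=(\alpha,\beta)$ and $\kappa\psi=(A,B)$, and set

$$
U=yA-zB-2\beta,\qquad W=zA+yB .
$$

We write $\doteq$ for equality up to multiples of $\partial_x\langle\sigma_y\rangle$, with coefficients that depend only on the comparison flow. Since $\mathrm{Re}(\bar\alpha B-\bar\beta A)=\pm\frac12\partial_x\langle\sigma_y\rangle$, we have $\langle\kappa\tau_1\rangle\doteq2\,\mathrm{Re}\,\bar\beta A$. Hence

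$$
\langle\kappa(\sigma_z-z)\rangle\doteq2\,\mathrm{Re}\,\bar\beta(U+2\beta),\qquad
\langle\kappa(\sigma_x-y)\rangle\doteq-2\,\mathrm{Re}\,\bar\beta W .
$$

Using also $\langle\kappa^2\rangle=|U+2\beta|^2+|W|^2$ and $\langle1-\tau_3\rangle=2|\beta|^2$, we obtain

$$
\begin{aligned}
\langle H-\varepsilon-u\kappa\rangle&\doteq K\equiv\tfrac12(|U|^2+|W|^2)+2(r-1)|\beta|^2,\\
\langle\kappa(p-\sigma_z-u)\rangle&\doteq S\equiv|U|^2+|W|^2+2\,\mathrm{Re}\,\bar\beta U,\\
\langle p-\sigma_z-u-a\kappa\rangle-\tfrac yr\Theta&\doteq I\equiv2z|\beta|^2+\tfrac{2y}r\,\mathrm{Re}\,\bar\beta W .
\end{aligned}\tag{S2}
$$

Thus $K$ is a nonnegative form exactly when $r\ge1$. On the branch occupied by the initial condensate, this means $v\le v_0$. For $r>1$, $K$ controls $|\kappa\psi|^2+|\beta|^2$.

We also have $j-un=\mathrm{Re}[\bar\alpha(yU+zW)+\bar\beta(yW-zU)]$. For $r\ge1$, therefore,

$$
|j-un|\le\sqrt{2nK},\qquad S\ge-2\sqrt{2nK}. \tag{S3}
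$$

*Balance law.* Let $\rho(x,t)$ and $q(x,t)$ be comparison fields. Put $\rho_\pm=\max(\pm\rho,0)$ and $\mu=\varepsilon-uq+\rho$, and define

$$
\mathcal R=\int\Big[e-u\langle p\rangle-\mu n+\tfrac12\rho_+^2\Big]dx\doteq\int(K+\Phi)\,dx, \tag{S4}
$$

where $\Phi=\frac12(n-\rho_+)^2+\rho_-n\ge0$. Equation (S1) and the differential $d\mu=d\rho-q\,du$ give

$$
\dot{\mathcal R}=-\int\Big[u_t\langle\kappa\rangle+u_x(\Pi-qj-\tfrac14n_{xx})+\rho_t(n-\rho_+)+\rho_xj\Big]dx .
$$

If the fields obey Eq. (4), then $u_t=-uu_x-a\rho_x$ and $-\rho_+\rho_t=(u\rho_+^2/2)_x+u_x\rho_+^2/2$. Substituting these and using Eq. (S2),

$$
\dot{\mathcal R}\doteq-\int\Big[u_x\big(S+\Phi-\tfrac14n_{xx}\big)+\rho_x\big(I+\tfrac yr\Theta\big)\Big]dx . \tag{S5}
$$

## Hydrodynamic Limit

Let $\Lambda$ be the size of the cloud, and let $\rho,q$ be fixed functions of $(x/\Lambda,t/\Lambda)$ for $0\le t/\Lambda\le T_1$. We assume:

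- They are smooth and bounded, with bounded derivatives.
- $\sup q<-q_0$, so that the flow is uniformly slower than $v_0$.
- $\rho$ lies below a negative constant outside a bounded range of $x/\Lambda$.
- Equation (4) holds up to errors $O(\rho_-/\Lambda)$.

The physical density is $\rho_+$. A solution of Eq. (4) that is slower than $v_0$, smooth up to its edges, and has linearly vanishing density there can be extended in this way.

For any $H^1$ solution of Eq. (2), put $\mathcal E=\int(K+\Phi)\,dx$. We claim that if $\mathcal E(0)=o(\Lambda)$, then

$$
\mathcal E(t)\le C\,[1+\mathcal E(0)]=o(\Lambda),\qquad 0\le t\le\Lambda T_1. \tag{S6}
$$

The initial condition holds for a Thomas-Fermi profile with smoothed edges. By Eq. (S6), $n-\rho_+$, $(p-q)\psi$, and the upper-band amplitude $\beta$ all tend to zero in $L^2$ on the scale of the cloud.

To prove the claim, note that the bound on $\int\Phi\,dx$ at $t=0$ makes the conserved atom number $O(\Lambda)$. After integration by parts, the $\partial_x\langle\sigma_y\rangle$ and $n_{xx}$ terms contribute $O(1)$ to Eq. (S4) and $O(1/\Lambda)$ to Eq. (S5).

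By Eq. (S1), the $\Theta$ term is the time derivative of an $O(1)$ quantity, plus a remainder bounded by

$$
C\Lambda^{-2}\int(n+|\psi_x|^2)\,dx\le C\Lambda^{-2}(\Lambda+\mathcal E).
$$

Since $\inf r>1$, we have $|S|+|I|\le CK$. The errors in Eq. (4) add at most $C\Lambda^{-1}\int\rho_-(n+|\kappa\psi|^2)\,dx\le C\mathcal E/\Lambda$. Altogether,

$$
\mathcal E(t)\le\mathcal E(0)+C+\frac C\Lambda\int_0^t\mathcal E\,dt',
$$

and Gronwall's inequality gives Eq. (S6).

## Sum Rule

*Existence and growth.* Write $\psi=e^{-i\omega_Lt}(b+\varphi)$, where $b$ is $\psi_L$ times the smooth step and $\omega_L=\varepsilon(q_L)+n_L$. The equation for $\varphi$ has a smooth, compactly supported source and a nonlinearity that is locally Lipschitz on $H^1$. It therefore has a unique local solution, and

$$
\frac{d}{dt}\|\varphi\|_2\le C\big(1+\|n-|b|^2\|_2\big).
$$

At $x=-\infty$, the flux of $e-u_L\langle p\rangle-\mu_Ln$ is

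$$
\omega_Ln_Lu_L-u_L\big(n_Lq_Lu_L+\tfrac12n_L^2\big)-\mu_Ln_Lu_L=-\tfrac12u_Ln_L^2. \tag{S7}
$$

Let $x'=x-u_Lt$ be the laboratory coordinate, and let $K_L$ be $K$ at $q=q_L$. Equation (S7) shows that $E-n_LN_+$ is constant, where

$$
E=\int\Big[K_L+\tfrac12(n-n_L1_{x'<0})^2\Big]dx,\qquad N_+=\int_{x'>0}n\,dx .
$$

Fix $T\ge1$ and let $M=\int\min(x'_+/T,1)\,n\,dx$. Then $N_+\le M+\sqrt{2TE}$, so $E\le C(T+M)$. By Eq. (S3),

$$
\dot M=\frac1T\int_{0<x'<T}(j-u_Ln)\,dx\le C\,(1+M/T).
$$

Hence $M$, $E$, and $N_+$ are at most $CT$ for $t\le T$. This bounds $\|\varphi\|_{H^1}$ on finite time intervals, so the solution is global. It also gives, for any fixed $R$ and all $t\ge1$,

$$
E(t)+\int_{x>-Rt}(n+n^2+|\psi_x|^2)\,dx\le C_R\,t. \tag{S8}
$$

*Averaging.* Write $G\simeq0$ if $(\ln T)^{-1}\int_1^TG\,t^{-2}dt\to0$, and use $\lesssim$ for inequalities that hold up to such terms. Any $G=o(t)$ obeys $G\simeq0$. If $G=O(t)$, integration by parts gives

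$$
t\dot G\simeq G,\qquad \dot G\simeq0. \tag{S9}
$$

The fan has corners. To handle them, we now convolve every density, including $n^2$, with a fixed smooth, nonnegative, compactly supported kernel of unit integral. This preserves Eq. (S1). It also preserves every pointwise identity or inequality that is linear in the densities, with the coefficients held fixed.

By Eq. (S8) and Hölder's inequality, the smoothed $n$, $n_x$, and $\langle\sigma_y\rangle$ are $O(t^{1/2})$ for $|x|\le Rt$. Likewise, $\langle p\sigma_y\rangle=O(t^{3/4})$ there. Let $f$ be piecewise smooth and compactly supported. Integrating by parts, the jumps of $f$ contribute only $o(t)$, so

$$
\int f(x/t)\,Z\,dx\simeq0\qquad\text{for } Z=\partial_x\langle\sigma_y\rangle,\ n_{xx},\ \Theta. \tag{S10}
$$

For $\Theta$ we have used Eqs. (S1) and (S9). For $\partial_x\langle\sigma_y\rangle$, $f$ need only be constant near $\pm\infty$, where $\langle\sigma_y\rangle$ vanishes.

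*The identity.* Take $(\rho,q)$ to be $(n_L,q_L)$ to the left of the fan, Eq. (5) inside it, and $(n_*,-q_0)$ for all $x>-c_*t$. Subtract the constant $P_*$ from the integrand of $\mathcal R$ on $x>0$. Then $\mathcal R$ is finite, and it is $O(t)$ by Eq. (S8).

Equation (S5) still holds, because the influx (S7) cancels the boundary term from $(u\rho^2/2)_x$. Its integrand vanishes outside the fan. Inside the fan, $tu_x=a/\lambda'$ and $t\rho_x=-c/\lambda'$.

Put $V=v-v_0>-c_*$. By Eq. (S8), replacing the edge by the line $x=Vt$ changes $N$ by only $o(t)$. The relation $\mathcal R-t\dot{\mathcal R}\simeq0$, together with Eq. (S10), now reads

$$
\begin{aligned}
P_*Vt+n_*N\simeq D\equiv{}&\int_{x<Vt,\ \text{outside fan}}(K+\Phi)\,dx+\int_{\rm fan}Q\,dx\\
&+\int_{x>Vt}\big(K+\tfrac12n^2\big)\,dx,
\end{aligned}\tag{S11}
$$

where $Q=K+\Phi+[a(S+\Phi)-cI]/\lambda'$. We define $\Gamma$ by Eq. (7) with $D$ in place of $N$. Then $P_*V+n_*J=\Gamma$, which is the equality in Eq. (8). It remains to show that $Q\ge0$.

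*Positivity in the fan.* In the fan, $z<0$, $d\rho/dq=-c$, and $da/dq=3y^2z/r^2$. Therefore

$$
\lambda'=\frac{3a}2+\frac{3y^2|z|c}{2ar^2}>0,
$$

which also shows that the fan is single valued. From Eq. (S2),

$$
\begin{aligned}
\lambda'Q={}&(a+\tfrac12\lambda')(|U|^2+|W|^2)+2a\,\mathrm{Re}\,\bar\beta U-\frac{2cy}r\,\mathrm{Re}\,\bar\beta W\\
&+2\big[c|z|+(r-1)\lambda'\big]|\beta|^2+(a+\lambda')\Phi .
\end{aligned}
$$

Completing the squares in $U$ and $W$, and using $r\ge1$, it suffices to have

$$
2c|z|\big(a+\tfrac12\lambda'\big)=\frac72\,ac|z|+\frac{3z^2}{2a}\,\frac{c^2y^2}{r^2}\;\ge\;a^2+\frac{c^2y^2}{r^2}. \tag{S12}
$$

Since $w<1$, we have $1/r>y$. Hence

$$
a\le1-y^3\le\tfrac32(1-y^2)=\tfrac32z^2 .
$$

This gives $3z^2/2a\ge1$. It also gives $\frac72ac|z|\ge\frac72\sqrt{2\rho/3}\,a^2$, which is at least $a^2$ when $\rho\ge6/49$. Throughout the fan $\rho\ge n_*\ge1/8>6/49$, so Eq. (S12) holds. This proves Eq. (8).

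## Bounds on the Edge

For $v>v_0-c_*$, Eq. (9) follows from $\Gamma\ge0$. It extends to smaller $v$ because $J$ is nonincreasing in $v$.

For (ii) and (iii), we use Eq. (S11) at $V=0$ and discard the nonnegative contribution from $x<-c_*t$:

$$
\int_{-c_*t}^0\Big[K+\tfrac12(n-n_*)^2\Big]dx+\int_0^\infty(K-n_*n)\,dx\lesssim0. \tag{S13}
$$

Here $q=-q_0$ and $u=0$. Let $\xi=x/t$, and let $h(\xi)$ be continuous and piecewise linear, zero on the far left and constant on the far right. Applying Eq. (S9) to $\int hn\,dx$ and $\int h\langle\kappa\rangle\,dx$ gives

$$
\int\big[(\xi h)'n-h'j\big]dx\simeq0, \tag{S14}
$$

$$
\int\big[h'(S+\tfrac12n^2)-(\xi h)'\langle\kappa\rangle\big]dx\simeq0. \tag{S15}
$$

*Sharpness.* Choose $h=\min(s\xi_+,n_*)$ with $s=\sqrt{2n_*/3}$. Equation (S3) gives $h'j\le K+h'^2n/2$, so Eq. (S14) yields

$$
\int_0^\infty(n_*n-K)\,dx\lesssim\int_0^\infty\Big[n_*-(\xi h)'+\tfrac12h'^2\Big]n\,dx .
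$$

The bracket equals $2s(s-\xi)$ for $0<\xi<3s/2$ and vanishes beyond. Its positive part has integral $s^3$ over $\xi$. Under the hypothesis of (ii), the right side is thus at most $\eta n_*s^3t+o(t)$.

By Jensen's inequality for the smoothing, the first integral in Eq. (S13) is at least

$$
\tfrac12(1-\eta)^2n_*^2\,\min(v_0-v,c_*)\,t-o(t).
$$

Comparing the two estimates proves Eq. (10).

*Leak.* Let $0<\zeta\le\min(1,c_*)$, and let $h$ rise linearly from $0$ at $\xi=-\zeta$ to $\zeta^2$ at $\xi=0$. Then $0\le h'\le\zeta$ and $|(\xi h)'|\le\zeta^2$. Since $\langle\kappa\rangle=j+\langle\sigma_z-z\rangle$, Eq. (S3) gives

$$
K+h'S-(\xi h)'\langle\kappa\rangle\ge K-(2\zeta+\zeta^2)\sqrt{2nK}-2\zeta^2n\ge-7\zeta^2n .
$$

Now add Eq. (S15) to Eq. (S13). For $\xi>0$, the integrand is at least $-(n_*+7\zeta^2)n$. For $-\zeta<\xi<0$, it is at least $\frac12(n-n_*)^2+\frac12\zeta n^2-7\zeta^2n$. Elsewhere it is nonnegative. Minimizing over $n$, we find at $v=v_0$

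$$
J\ge\frac{\zeta^2\,(n_*^2-14\zeta n_*-49\zeta^3)}{2(1+\zeta)(n_*+7\zeta^2)}. \tag{S16}
$$

This is positive for small $\zeta$, and monotonicity of $J$ in $v$ proves (iii). The constant is not meant as an estimate of the actual leak.

*Steady edges.* Let $\psi=e^{-i\omega t}\phi(x-Vt)$ with $V\ge0$ and $\phi,\phi'$ bounded. We assume such a solution is given, and do not prove that one exists. Choose $q_V\ge q_0$ with $u(q_V)=V$, and put $\varepsilon_V=\varepsilon(q_V)-Vq_V$.

Multiplying $(H-Vp+n)\phi=\omega\phi$ by $\phi^\dagger$ and using Eq. (S2) at $q=q_V$ gives

$$
K+n^2-\tfrac14n_{xx}\doteq(\omega-\varepsilon_V)\,n .
$$

Average over a long interval behind the edge. The derivative terms drop out and $K\ge0$, so the Cauchy-Schwarz inequality gives $n_1\le\omega-\varepsilon_V$.

The outgoing wave has $q_2\ge q_0$ and $u_2=u(q_2)-V\ge0$, and its frequency is $\omega=\varepsilon(q_2)-Vq_2+n_2$. Since $a\ge q_0^2$ for $q\ge q_0$,

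$$
n_1-n_2\le\int_{q_V}^{q_2}(u-V)\,dq\le\frac{u_2^2}{2q_0^2},
$$

which is Eq. (11). A subsonic outflow has $u_2^2\le a\,n_2\le n_2$, and this gives the stated limit on $n_1/n_2$.

## Comparison

Reference [1] used $\Omega=2.5E_R$, for which $q_0\approx0.78$, and $\hbar k_R/m\approx4.11$ mm/s. Its 26 Hz trap and 23 μm Thomas-Fermi radius [4] correspond to a peak interaction energy of about $0.83E_R$. We take this value for $gn_L$. Since $q_0^2\le a\le1$ in the fan, Eq. (5) gives

$$
\sqrt{n_L}-\frac{d}{2q_0}\le\sqrt{n_*}\le\sqrt{n_L}-\frac d2 .
$$

For the two detunings at which a self-trapped edge was reported, we find:

| $\delta/E_R$ | $gn_*/E_R$ | Negative-mass window (mm/s) | $v_0$ (mm/s) | Eq. (10) with $\eta=0.1$ (mm/s) |
|---|---|---|---|---|
| 1.36 | 0.36–0.45 | 0.82 to 1.97 | 1.40 | $v\ge1.13$ |
| 0.54 | 0.62–0.67 | −0.02 to 1.13 | 0.56 | $v\ge0.23$ |

Both cases satisfy Eq. (6). The third detuning, $2.71E_R$, does not, and there the observed expansion was nearly symmetric. These numbers describe a one-dimensional box release at the experimental parameters, with $\eta=0.1$ as an illustrative contrast. They are not a fit to the harmonic-trap data.
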